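\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\title{Subadditivity is testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seshadhri and Vondr\'ak asked whether polynomially many queries can verify that a value
oracle on $\{0,1\}^n$ is close to submodular. Palit and Yoshida recently showed that they
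cannot. We prove that the answer changes for monotone subadditive functions, the largest
class in the standard hierarchy of complement-free valuations. For functions with $B$-bit
integer values, we give a non-adaptive one-sided tester that makes
$O(n/\eps)+(2B/\eps)^{O(1)}$ queries. The best previous tester made more than $2^{n/2}$
queries. For small constant $\eps$ and values up to $\poly(n)$, our bound is optimal.

The tester checks monotonicity, and then checks $f(T)\le f(A)+f(A')$ on random triples with
$T\subseteq A\cup A'$. The number of triples does not depend on $n$. Its analysis also gives
a removal lemma with polynomial bounds. If three set families contain only an
$\eps^{O(1)}$ fraction of the triples that cover the ground set, under a natural product
measure, then deleting $\eps 2^n$ sets from each family destroys all such triples.
\end{abstract}

\section{Introduction}

A set function $f:2^{[n]}\to\RR_{\ge 0}$ is \emph{subadditive} if
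$f(S\cup T)\le f(S)+f(T)$ for all $S,T$. It is \emph{monotone} if $f(S)\le f(T)$ whenever
$S\subseteq T$. Monotone subadditive functions are the usual model of valuations without
complementarities. They sit at the top of the hierarchy of Lehmann, Lehmann and
Nisan~\cite{LLN06},
\[
\text{gross substitutes}\ \subset\ \text{monotone submodular}\ \subset\
\text{XOS}\ \subset\ \text{monotone subadditive}.
\]
We identify subsets of $[n]$ with points of $\{0,1\}^n$, and write $\ol S=[n]\setminus S$.

An algorithm for one of these classes typically receives an oracle for $f$, together with a
promise that $f$ belongs to the class. Seshadhri and Vondr\'ak~\cite{SV14} asked whether such
a promise can be checked. For submodularity and constant distance they gave a tester with
$2^{O(\sqrt n\log n)}$ queries, and they left open whether polynomially many suffice. Palit
and Yoshida~\cite{PY26} have now proved that $2^{\Omega(\sqrt n)}$ queries are necessary. The
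values in their hard instances have only $O(n)$ bits.

Seshadhri and Vondr\'ak had pointed out what a negative answer would suggest: efficient
algorithms must be using some property weaker than submodularity, since they cannot detect
its absence. This leads to a natural question. Is there a weaker property, still strong
enough to be a useful assumption, that can be checked efficiently? Subadditivity is the
obvious candidate. But the known bounds made it look even harder than submodularity. Its best
tester, due to Bhaskar and Kumar~\cite{BK20}, makes $2^{n/2+O(\sqrt{n\log(1/\eps)})}$ queries.

We show that subadditivity can be tested in polynomial time. Up to an additive term that does
not depend on $n$, it is no harder to test than monotonicity.

\subsection{Our results}

From now on, ``subadditive'' means monotone and subadditive.\footnote{If the normalization
$f(\emptyset)=0$ is also required, one more query checks it. Resetting the value at
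$\emptyset$ to $0$ preserves monotonicity and subadditivity.} The input is a function
$f:\{0,1\}^n\to\{0,1,\dots,R\}$ with $R\ge1$, and $B=\lceil\log_2(R+1)\rceil$ is the number of
bits in a value. Throughout, $0<\eps\le 1$.

\begin{definition}
A function is \emph{$\eps$-close} to a property if changing at most $\eps2^n$ of its values
gives it the property. Otherwise it is \emph{$\eps$-far}. A \emph{tester} accepts every
function with the property and rejects every $\eps$-far function, each with probability at
least $2/3$. It is \emph{one-sided} if it never rejects a function with the property. It is
\emph{non-adaptive} if it chooses all its queries in advance.
\end{definition}

\begin{theorem}\label{thm:main}
Subadditivity of $f:\{0,1\}^n\to\{0,\dots,R\}$ has a non-adaptive one-sided tester that makes
$O(n/\eps)+(2B/\eps)^{O(1)}$ queries and runs in time $\poly(n,B,1/\eps)$.
\end{theorem}

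The tester looks for violations of the following kind.

\begin{definition}\label{def:cover}
A \emph{cover} is a triple $(X_0,X_1,X_2)$ of sets with union $[n]$. It is \emph{violated} if
$f(\ol{X_0})>f(X_1)+f(X_2)$. Let $\pi$ be the distribution on $\{0,1\}^3$ that gives mass $1/5$
to each of $100,010,001$ and mass $1/10$ to each of $110,101,011,111$. In a \emph{random
cover}, the membership pattern of each element is drawn independently from $\pi$. We write
$\pi^n$ for this distribution, and $\delta(f)$ for the probability that a random cover is
violated.
\end{definition}

Each of the three sets in a random cover is uniformly distributed. Since
$\ol{X_0}\subseteq X_1\cup X_2$, a subadditive function has no violated cover. The core of the
paper is a robust converse.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C_0$ with the following property. If
$f:\{0,1\}^n\to\{0,\dots,R\}$ is $\eps/2$-close to monotone and $\delta(f)<(\eps/2B)^{C_0}$,
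then $f$ is $\eps$-close to a subadditive function with values in $\{0,\dots,R\}$.
\end{theorem}

Two limitations should be stated. The constant $C_0$ that our proof gives is very large.
Also, the bound depends on $B$, so Theorem~\ref{thm:main} gives a polynomial-time tester in
the bit model but does not cover real values of unbounded precision.

\paragraph{Subadditivity vs.\ monotonicity.}
The term $O(n/\eps)$ in Theorem~\ref{thm:main} is spent entirely on testing monotonicity. If
$f$ is known to be monotone, the number of queries is independent of $n$. Conversely,
monotonicity testing reduces to subadditivity testing, and this makes the bound tight.

\begin{corollary}\label{cor:tight}
Fix a sufficiently small constant $\eps>0$, and let $n\le R\le n^{O(1)}$. The query complexity
of testing subadditivity is $\Theta(n)$. The lower bound holds for adaptive two-sided testers.
\end{corollary}

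\paragraph{Removing covers.}
Our method does not require monotonicity, and it yields a removal lemma for arbitrary set
families.

\begin{theorem}\label{thm:removal}
There is an absolute constant $C_1$ with the following property. Let $0<\eps\le1/2$ and
$\cA_0,\cA_1,\cA_2\subseteq 2^{[n]}$. Suppose that a random cover lies in
$\cA_0\times\cA_1\times\cA_2$ with probability less than $\eps^{C_1}$. Then we can delete at
most $\eps2^n$ sets from each family so that $\cA_0\times\cA_1\times\cA_2$ contains no cover.
\end{theorem}

A family is \emph{$3$-wise intersecting} if any three of its members, not necessarily
distinct, have a common element.

\begin{corollary}\label{cor:intersect}
Being $3$-wise intersecting has a non-adaptive one-sided tester that makes $(2/\eps)^{O(1)}$
queries.
\end{corollary}

In contrast, non-adaptive testing of pairwise intersecting families needs
$2^{\Omega(n^{1/4})}$ queries for small constant $\eps$~\cite{CDLNS24}.

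\subsection{The difficulty in testing subadditivity}

A partial function has a subadditive extension exactly when it satisfies every inequality
\begin{equation}\label{eq:long}
f(T)\le f(A_1)+\dots+f(A_k)\qquad\text{for }T\subseteq A_1\cup\dots\cup A_k
\end{equation}
among its defined points~\cite{BK20}. So we must delete a few points and destroy all
violations of \eqref{eq:long}. There are three obstacles.

First, a violation need not look like a random cover. For instance, we could have $A_1=T$
except on a few elements. All violations might be of such special forms, which have
exponentially small total probability under $\pi^n$. Second, $k$ can be large. We cannot
simply reduce to $k=2$, because partial unions of the $A_j$ are atypical points whose values
could have been changed for free. Third, \eqref{eq:long} may fail by a tiny amount, so we
cannot round the values.

Our approach is to \emph{resample} a violation. Think of $\ol T,A_1,\dots,A_k$ as belonging to
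$k+1$ players who together cover $[n]$. Each player builds a new set, one element at a time,
and wants its value to be no worse than that of her old set. Usually she tosses a coin of bias
$0.49$, and three such coins can be coupled so that the element is covered. Occasionally a
player objects to an element. If all the players object, we force the element on a player
whose old set contains it.

We show that, for almost every old set, a player has a strategy whose number of objections is
at most $3/2$ times the number of elements forced on her, up to smaller terms. On the other
hand, each forced element uses up objections of at least \emph{two} other players. Since
$3/2<2$, there can be only $O(\log(2B/\eps))$ objections. The new sets are therefore
distributed almost like those in a random cover, and they still violate \eqref{eq:long}. The
argument works because three typical sets have total size $3n/2$, which is more than a cover
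needs. The submodular inequality has no such slack.

\subsection{Previous work}

Testing submodularity was first considered on grids~\cite{PRR03}, and then on the
hypercube~\cite{SV14,PY26}. Efficient testers are known when the range is very
small~\cite{RY13}. In $\ell_p$ distance, submodular and XOS functions can be tested with a
constant number of queries~\cite{BB17}. That result rests on approximation by juntas, which,
as noted in~\cite{BB17}, fails for subadditive functions. The closest work to ours is that of
Bhaskar and Kumar~\cite{BK20}, who gave the first nontrivial testers for subadditive and XOS
functions. Their testers allow arbitrary real values. We use their description of extensions
by cheapest covers in the last step of our proof.

We use two results on monotonicity. Chakrabarty and Seshadhri~\cite{CS13} proved that a
function $f:\{0,1\}^n\to\RR$ that is $\eps$-far from monotone violates monotonicity on at
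least an $\eps/n$ fraction of the edges of the hypercube. Blais, Brody and
Matulef~\cite{BBM12} proved that, for some constant $\eps>0$, testing monotonicity with a range
of size $r$ requires $\Omega(\min\{n,r^2\})$ queries, even with adaptivity and two-sided error.

Removal lemmas for related set relations were proved by Friedgut and Regev~\cite{FR18}, for
disjointness, and by Lifshitz~\cite{Lif20}, for containment and for expanded hypergraphs. They
use regularity arguments, which do not give polynomial bounds. Fox and Lov\'asz~\cite{FL17}
proved a polynomial removal lemma for the relation $x+y+z=0$ in $\mathbb F_2^n$. It does not
directly apply here, since most covers satisfy no such equation. The idea of gaining room by
changing the bias comes from the junta method~\cite{DF09,Lif20}. Our
Lemma~\ref{lem:game} is proved by tensorizing a two-point inequality, in the manner of
hypercontractivity~\cite{Bon70} and of Talagrand's exponential moment
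inequalities~\cite{Tal95}.

\subsection{Organization}

Section~\ref{sec:tester} describes the tester, states the resampling lemma, and derives the
upper bounds from it. Section~\ref{sec:game} analyzes a single player.
Section~\ref{sec:process} combines the players and proves the resampling lemma.
Section~\ref{sec:reduction} gives the reduction from monotonicity, and
Section~\ref{sec:future} lists open problems.

\section{A polynomial-time subadditivity tester}\label{sec:tester}

\paragraph{The violated-cover tester.}
\begin{itemize}
\item Sample $\lceil 4n/\eps\rceil$ uniformly random edges $(S,S\cup\{i\})$ of the hypercube.
Reject if $f(S)>f(S\cup\{i\})$ for one of them.
\item Sample $\lceil 2(2B/\eps)^{C_0}\rceil$ random covers. Reject if one of them is violated.
\item Otherwise, accept.
\end{itemize}

The tester accepts every subadditive function. Suppose $f$ is $\eps$-far from subadditive. By
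Theorem~\ref{thm:structure}, either $f$ is $\eps/2$-far from monotone or
$\delta(f)\ge(\eps/2B)^{C_0}$. In the first case, an $\eps/2n$ fraction of the edges is
violated~\cite{CS13}. In both cases the tester rejects with probability at least $1-e^{-2}$.
So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:structure}.

The remaining results of this section come from the following lemma, which we prove in
Sections~\ref{sec:game} and~\ref{sec:process}. A \emph{cost function} is any function
$c:\{0,1\}^n\to\{0,\dots,R\}$.

\begin{lemma}[Resampling]\label{lem:resample}
There is an absolute constant $C\ge1$ with the following property. Let $0<\gamma\le1/300$. For
each cost function $c$, we can declare all but a $3(B+1)\gamma$ fraction of the sets to be
\emph{$\gamma$-good for $c$}, so that the following holds.

Let $3\le k+1\le 1/(100\gamma)$, let $c_0,\dots,c_k$ be cost functions, and let $x_j$ be
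$\gamma$-good for $c_j$ for each $j$. Then there are random sets $X_0,\dots,X_k$ and
$U_1,\dots,U_{k-2}$, and an event $\cE$ of probability at least $1/2$, such that:
\begin{enumerate}
\item[(a)] On $\cE$, we have $\sum_j c_j(X_j)\le\sum_j c_j(x_j)$.
\item[(b)] On $\cE$, at most $C\ln(1/\gamma)$ elements lie outside $\bigcup_jX_j$, and all of
them lie outside $\bigcup_jx_j$.
\item[(c)] For every $j$ and every set $S$, $\Pr[\cE\text{ and }X_j=S]\le\gamma^{-C}2^{-n}$.
\item[(d)] Suppose $\bigcup_jx_j=[n]$, and put $U_0=\ol{X_0}$ and $U_{k-1}=X_k$. For every
$1\le d\le k-1$ and every triple of sets $\omega$,
\[
\Pr\big[\cE\text{ and }(\ol{U_{d-1}},X_d,U_d)=\omega\big]\le\gamma^{-C}\pi^n(\omega).
\]
\end{enumerate}
\end{lemma}

The sets $U_d$ split one long inequality \eqref{eq:long} into $k-1$ short ones. By (d), each
short inequality is one that the tester samples with comparable probability. We apply the
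lemma twice: once to shorten a violation, and once to split it.

\begin{lemma}\label{lem:long}
Let $\gamma=\eps/(300(B+1))$ and $\gamma'=\gamma^{C+3}$. If $\delta(f)<(\gamma')^{C+1}$, then
there is a family $\cG$, containing all but an $\eps/2$ fraction of the sets, such that
\eqref{eq:long} holds for all $k\ge2$ and all $T,A_1,\dots,A_k\in\cG$.
\end{lemma}

\begin{proof}
Define the cost function $f^*(S)=R-f(\ol S)$. Let $\cG$ consist of the sets $S$ such that $S$
is both $\gamma$-good and $\gamma'$-good for $f$, and $\ol S$ is $\gamma$-good for $f^*$. This
excludes at most a $9(B+1)\gamma\le\eps/2$ fraction of the sets. Suppose that
$T,A_1,\dots,A_k\in\cG$ violate \eqref{eq:long}, where $k\ge2$. This means that
$\ol T,A_1,\dots,A_k$ have union $[n]$ and
\[
f^*(\ol T)+f(A_1)+\dots+f(A_k)<R .
\]

Apply Lemma~\ref{lem:resample} with parameter $\gamma$ to the three sets $\ol T,A_1,A_2$ and
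the cost functions $f^*,f,f$. By (c), the probability that $\cE$ holds and one of the three
new sets is not $\gamma'$-good for its cost function is at most
$3\gamma^{-C}\cdot3(B+1)\gamma'\le9\gamma^2<1/2$. So we can fix an outcome $(x_0,x_1,x_2)$ in
$\cE$ for which all three are $\gamma'$-good.

By (b), these three sets miss at most $C\ln(1/\gamma)$ elements, and each missed element lies
in some $A_j$ with $j\ge3$. Choose one such $A_j$ for each missed element, and call the
distinct chosen sets $x_3,\dots,x_\ell$. (If nothing is missed, then $\ell=2$.) Now
$x_0,\dots,x_\ell$ have union $[n]$, and they are $\gamma'$-good. By (a) and $f\ge0$,
\[
f^*(x_0)+f(x_1)+\dots+f(x_\ell)<R .
\]
Moreover, $\ell+1\le3+C\ln(1/\gamma)\le\gamma^{-C-1}\le1/(100\gamma')$.

Apply Lemma~\ref{lem:resample} again, with parameter $\gamma'$, to $x_0,\dots,x_\ell$. On the
new event $\cE$, part (a) gives $f(U_0)>f(X_1)+\dots+f(X_\ell)$. Since $U_{\ell-1}=X_\ell$,
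there is some $1\le d\le\ell-1$ with $f(U_{d-1})>f(X_d)+f(U_d)$. By (d) and a union bound,
\[
\tfrac12\le\Pr[\cE]\le(\ell-1)(\gamma')^{-C}\delta(f)\le\tfrac1{100}(\gamma')^{-C-1}\delta(f).
\]
This contradicts the assumption on $\delta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We have $\gamma\ge(\eps/2B)^{10}$, so Lemma~\ref{lem:long} applies if $C_0=10(C+3)(C+1)$. Fix
a monotone function that agrees with $f$ on all but an $\eps/2$ fraction of the sets. Let
$\cG'$ consist of the sets in $\cG$ on which they agree. Then $\cG'$ misses at most an $\eps$
fraction of the sets, and \eqref{eq:long} holds inside $\cG'$ for every $k\ge1$.

Let $g(S)$ be the minimum of $R$ and all sums $f(A_1)+\dots+f(A_k)$, over $k\ge1$ and
$A_1,\dots,A_k\in\cG'$ with $S\subseteq A_1\cup\dots\cup A_k$. The function $g$ is monotone
and subadditive, and it takes values in $\{0,\dots,R\}$. By \eqref{eq:long}, it equals $f$ on
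$\cG'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Take $R=B=1$ and $\gamma=\eps/300$. Let $c_j$ be $0$ on $\cA_j$ and $1$ elsewhere. Delete from
$\cA_j$ the sets that are not $\gamma$-good for $c_j$; there are at most
$6\gamma2^n\le\eps2^n$ of them. If a cover $(x_0,x_1,x_2)$ remains, apply
Lemma~\ref{lem:resample} to it with $k=2$. On $\cE$, part (a) gives $X_j\in\cA_j$ for all $j$.
By (d), $\pi^n(\cA_0\times\cA_1\times\cA_2)\ge\gamma^C/2$. This is at least $\eps^{C_1}$ for a
suitable absolute constant $C_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intersect}]
Three sets have no common element exactly when their complements form a cover. Apply
Theorem~\ref{thm:removal}, with $\eps/3$, to three copies of the family of complements. If the
input is $\eps$-far, then with probability at least $(\eps/3)^{C_1}$ the complements of a
random cover all belong to it. The tester samples $O((3/\eps)^{C_1})$ such triples.
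\end{proof}

\section{Resampling one set}\label{sec:game}

We fix the constants
\[
p=0.49,\qquad q=1/51,\qquad \kappa=1.008,\qquad \lambda=\kappa^{3/2}.
\]
Let $\mu$ be the uniform distribution on $\{0,1\}^n$, and let $\mu_p$ be the product
distribution of bias $p$. For a set $y$, let $y^\uparrow$ be the random superset of $y$
obtained by adding each element independently with probability $q$. We call this
\emph{sprinkling}. Since $(1-p)(1-q)=1/2$, sprinkling turns $\mu_p$ into $\mu$. For a function
$\psi$, write $S\psi(y)=\EE\,\psi(y^\uparrow)$.

\subsection{A game with vetoes}

Fix a set $x$ and a penalty function $Z:\{0,1\}^n\to(0,\infty)$. A player builds a set $y$ one
coordinate at a time and pays $Z(y)$ at the end. At coordinate $i$, she may toss a coin of
bias $p$. She may instead set $y_i=0$, which multiplies her payment by $\kappa$. If $x_i=1$,
an adversary may overrule her and set $y_i=1$, which divides her payment by $\lambda$. We only
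need the recursion for the value of this game.

\begin{definition}\label{def:game}
Define a function $G$ on binary strings of length at most $n$ as follows. For strings $y$ of
length $n$, put $G(y)=Z(y)$. For a string $\sigma$ of length $i-1<n$, let $G_0=G(\sigma0)$ and
$G_1=G(\sigma1)$, and put
\[
m=\min\{(1-p)G_0+pG_1,\ \kappa G_0\},\qquad
G(\sigma)=\begin{cases}m&\text{if }x_i=0,\\ \max\{m,\ G_1/\lambda\}&\text{if }x_i=1.\end{cases}
\]
The player \emph{objects} at $\sigma$ if $\kappa G_0<(1-p)G_0+pG_1$. The \emph{value}
$\Val(Z,x)$ is $G$ of the empty string.
\end{definition}

The next lemma says that, for a typical $x$, the player can cheaply reach a set from which
sprinkling has a fair chance of landing in a given family containing $x$.

\begin{lemma}\label{lem:game}
There is an absolute constant $a>0$ such that, for all $n$, all $\psi:\{0,1\}^n\to[0,\infty)$
and all penalty functions $Z$,
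\[
\EE_{x\sim\mu}\big[\psi(x)^a\,\Val(Z,x)^2\big]\le
\EE_{y\sim\mu_p}\big[(S\psi(y))^a\,Z(y)^2\big].
\]
\end{lemma}

We first prove the one-dimensional case.

\begin{claim}\label{clm:twopoint}
There is $a\in(0,1/20]$ with the following property. Let $u,v\ge0$ and $G_0,G_1>0$. Put
$w=(1-q)u+qv$ and $m=\min\{(1-p)G_0+pG_1,\kappa G_0\}$. Then
\begin{equation}\label{eq:twopoint}
\tfrac12u^am^2+\tfrac12v^a\max\{m,G_1/\lambda\}^2\le(1-p)w^aG_0^2+p\,v^aG_1^2 .
\end{equation}
\end{claim}

\begin{proof}
By continuity and homogeneity, we may assume that $u=1$ and $v=e^z$ with $z\in\RR$. Our
constants satisfy
\[
\frac{\kappa^2}{2}\le(1-p)\Big(1-\frac1{300}\Big)\qquad\text{and}\qquad\frac1{2\lambda^2}\le p .
\]
For $a\le1/20$ we also have $w^a\ge(1-q)^a\ge1-a/50$ and $1-e^{-20a}\ge10a$.

If $G_1/\lambda>m$, then the left side of \eqref{eq:twopoint} is at most
$\frac{\kappa^2}2G_0^2+\frac{v^a}{2\lambda^2}G_1^2$. Since $w^a\ge1-1/300$, we are done. So
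assume that $G_1/\lambda\le m$. The left side is then $\frac{1+v^a}2m^2$.

Suppose $z<-20$. Write $\frac{1+v^a}2=v^a+\frac{1-v^a}2$. We use
$m^2\le(1-p)G_0^2+pG_1^2$ for the first term and $m^2\le\kappa^2G_0^2$ for the second. This gives
\[
\frac{1+v^a}2m^2\le(1-p)\Big(1-\frac{1-v^a}{300}\Big)G_0^2+p\,v^aG_1^2 .
\]
Here $1-v^a\ge10a$, so the factor in large parentheses is at most $1-a/30\le w^a$, as required.

Now suppose $z\ge-20$. By Cauchy--Schwarz,
\[
m^2\le\big((1-p)w^{-a}+pv^{-a}\big)\big((1-p)w^aG_0^2+pv^aG_1^2\big).
\]
It therefore suffices to prove
\begin{equation}\label{eq:harmonic}
\frac{1+v^a}2\,\big((1-p)w^{-a}+pv^{-a}\big)\le1 .
\end{equation}
If $z>20$, the first factor is at most $(1-5a)v^a\le(qv)^a$, because $\ln51<5$. The second
factor is at most $(qv)^{-a}$, because $w\ge qv$. So \eqref{eq:harmonic} holds.

Finally, let $|z|\le20$. Put $L(z)=\ln w=\ln(1-q+qe^z)$, which lies between $0$ and $z$. Apply
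Hoeffding's lemma to each factor of \eqref{eq:harmonic}. The logarithm of their product is at
most
\[
\frac{az}2-a\big((1-p)L(z)+pz\big)+\frac{a^2z^2}4
=-a(1-p)\big(L(z)-qz\big)+\frac{a^2z^2}4 ,
\]
where we used $(1-p)q+p=1/2$. We have $L(0)=0$, $L'(0)=q$ and $L''>0$. Hence there is an
absolute constant $a_0>0$ with $L(z)-qz\ge a_0z^2$ on $[-20,20]$. Taking
$a=\min\{a_0,1/20\}$ proves \eqref{eq:harmonic}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
We use induction on $n$; the case $n=0$ is trivial. Write $x=(x_1,x')$. For $b\in\{0,1\}$, let
$\psi_b$ and $Z_b$ be the restrictions of $\psi$ and $Z$ to first coordinate $b$. Put
$\psi'=(1-q)\psi_0+q\psi_1$.

For each $x'$, apply Claim~\ref{clm:twopoint} with $u=\psi_0(x')$, $v=\psi_1(x')$ and
$G_b=\Val(Z_b,x')$. Averaging over $x'$ gives
\[
\EE_x\big[\psi(x)^a\Val(Z,x)^2\big]\le
(1-p)\,\EE_{x'}\big[\psi'(x')^a\Val(Z_0,x')^2\big]
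+p\,\EE_{x'}\big[\psi_1(x')^a\Val(Z_1,x')^2\big].
\]
Now apply the induction hypothesis to both terms, and note that $S\psi(0,y')=S\psi'(y')$ and
$S\psi(1,y')=S\psi_1(y')$.
\end{proof}

\subsection{Good sets}

A player would like to finish with a cost no larger than her original one. We cannot afford a
separate application of Lemma~\ref{lem:game} for each possible cost, so we group costs into
intervals. This lets a player exceed her original cost by up to the length of an interval. To
compensate, we reward her for finishing far \emph{below} her interval.

Fix $0<\gamma\le1/300$ and define, in this order,
\begin{gather*}
D=\lfloor1/(100\gamma)\rfloor,\qquad H_0=\gamma^{-2},\qquad
\theta=\gamma^3p^{16\log_\kappa H_0},\qquad z_-=\sqrt{\gamma\theta},\\
H_1=H_0/z_-,\qquad z_+=2H_1^{10},\qquad \tau=(\gamma\theta/z_+^2)^{1/a}.
\end{gather*}
All of these lie between $\gamma^{O(1)}$ and $\gamma^{-O(1)}$, with absolute constants in the
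exponents.

Fix a cost function $c$. Let $\hat c(y)$ be the least integer $t$ with
$\Pr[c(y^\uparrow)\le t]\ge\tau$. A \emph{scale} is a number $h\in\{1,2,4,\dots,2^B\}$. The
\emph{intervals of scale $h$} are the blocks of $h$ consecutive integers that partition
$\{0,\dots,2^B-1\}$. If $h<2^B$, each of them lies in a \emph{parent} interval of scale $2h$.
The \emph{weight} of an interval $I$ is $w(I)=\Pr_{x\sim\mu}[c(x)\in I]$.

For an interval $I$ of scale $h$ with largest element $t$, define the penalty function
\[
Z_I(y)=\begin{cases}
z_+&\text{if }\hat c(y)>t,\\
1&\text{if }t-Dh<\hat c(y)\le t,\\
z_-&\text{if }\hat c(y)\le t-Dh.
\end{cases}
\]
We call the family $\cW_I=\{y:t-Dh<\hat c(y)\le t\}$ the \emph{window} of $I$.

\begin{definition}\label{def:good}
A set $x$ is \emph{$\gamma$-good for $c$} if, at every scale, the interval $I$ containing
$c(x)$ satisfies the following.
\begin{enumerate}
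\item[(G1)] If $I$ has a parent $I'$, then $w(I)\ge\gamma\,w(I')$.
\item[(G2)] $\mu_p(\cW_I)\le\gamma^{-2}w(I)$.
\item[(G3)] If $w(I)\ge\gamma\theta$, then $\Val(Z_I,x)\le1/\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
All but a $3(B+1)\gamma$ fraction of the sets are $\gamma$-good for $c$.
\end{lemma}

\begin{proof}
There are $B+1$ scales. We show that, at a fixed scale, each condition fails on at most a
$\gamma$ fraction of the sets.

At most one child of each parent $I'$ fails (G1), and its weight is less than $\gamma w(I')$.
Summing over the parents gives the bound for (G1).

Each $y$ lies in at most $D$ windows of the given scale, so $\sum_I\mu_p(\cW_I)\le D$. The
intervals that fail (G2) therefore have total weight at most $\gamma^2D\le\gamma$.

For (G3), apply Lemma~\ref{lem:game} to $Z_I$ and the indicator $\psi$ of $\{x:c(x)\in I\}$.
We always have $S\psi(y)\le1$. If $Z_I(y)=z_+$, then $S\psi(y)<\tau$, by the definition of
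$\hat c$. Hence
\[
\EE_x\big[\psi(x)\Val(Z_I,x)^2\big]\le\mu_p(\cW_I)+z_-^2+\tau^az_+^2=\mu_p(\cW_I)+2\gamma\theta .
\]
At most $1/(\gamma\theta)$ intervals have weight at least $\gamma\theta$. The sum of the right
side over these intervals is at most $D+2\le1/\gamma$. By Markov's inequality, (G3) fails on
at most a $\gamma^2\cdot(1/\gamma)=\gamma$ fraction of the sets.
\end{proof}

\section{Resampling a cover}\label{sec:process}

We now prove Lemma~\ref{lem:resample}. Fix $\gamma$, $k$, the cost functions $c_j$ and the
good sets $x_j$, and note that $k+1\le D$. We call the indices $0,\dots,k$ \emph{players}. The
players will build sets $Y_0,\dots,Y_k$, and we will obtain $X_j$ from $Y_j$ by sprinkling.

\subsection{One coordinate}

At each coordinate we choose bits $y_0,\dots,y_k$ for the players and auxiliary bits
$u_1,\dots,u_{k-2}$. Put $u_0=1-y_0$ and $u_{k-1}=y_k$. For $1\le d\le k-1$, the
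\emph{$d$th pattern} is $(1-u_{d-1},y_d,u_d)$. Its middle position holds a player's bit. So
does its first position if $d=1$, and its last position if $d=k-1$. Call these the
\emph{player positions}.

Let $\pi_d$ be the distribution on patterns that becomes $\pi$ when each player position is
raised to $1$ independently with probability $q$. To see that $\pi_d$ exists, undo this
operation one position at a time. Consider two patterns that differ only in this position,
with masses $\alpha$ (for bit $0$) and $\beta$ (for bit $1$). Undoing the operation replaces
these masses by $51\alpha/50$ and $\beta-\alpha/50$. We do this at most three times. All masses
stay below $1/4$, so each round decreases a mass by at most $1/200$.

Thus $\pi_d(000)=0$, and every other pattern has mass at least $1/10-3/200>1/12$. The
marginals of $\pi_d$ are $p$ at the player positions and $1/2$ at the other positions.

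\begin{claim}\label{clm:couple}
Let $b_0,\dots,b_k\in[0,1]$ satisfy $\sum_jb_j\ge1$. There is a joint distribution of the bits
$y_j$ and $u_d$ such that:
\begin{itemize}
\item $\Pr[y_j=1]=b_j$ for every $j$.
\item No pattern is $000$. In particular, some $y_j$ equals $1$.
\item The $d$th pattern has distribution $\pi_d$ if $b_j=p$ for all players $j$ with
$|j-d|\le2$.
\end{itemize}
\end{claim}

\begin{proof}
We first choose the probability $s_d$ that $u_d=1$. Put $s_0=1-b_0$ and $s_{k-1}=b_k$. For
$1\le d\le k-2$, let $s_d$ be the point closest to $1/2$ in the nonempty interval
\[
J_d=\big[\,1-(b_0+\dots+b_d),\ \ b_{d+1}+\dots+b_k\,\big].
\]
Then $s_d\in[0,1]$. We claim that $s_d\ge s_{d-1}-b_d$ for $1\le d\le k-1$. If $k=2$, this is
the assumption $\sum_jb_j\ge1$. Otherwise, the cases $d=1$ and $d=k-1$ follow from $s_1\in J_1$
and $s_{k-2}\in J_{k-2}$. In the remaining cases, $J_d$ is $J_{d-1}$ shifted down by $b_d$, so
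the closest point to $1/2$ moves down by at most $b_d$.

The three numbers $1-s_{d-1}$, $b_d$, $s_d$ therefore have sum at least $1$. Place consecutive
arcs of these lengths on a circle of circumference $1$. The arcs cover the circle, so a
uniformly random point defines a nonzero pattern with these three marginals.

If $b_j=p$ for $d-1\le j\le d+2$, where $1\le d\le k-2$, then $1/2\in J_d$ and $s_d=1/2$. So if
$b_j=p$ for all players with $|j-d|\le2$, the three marginals are those of $\pi_d$. In that
case we use $\pi_d$ in place of the arcs.

Consecutive patterns share only the bit $u_d$, and they agree on its distribution. So we can
sample the patterns in order, each conditioned on the shared bit. Finally, if
$y_0=\dots=y_{k-1}=0$, then $u_0=1$, and the nonzero patterns force
$u_1=\dots=u_{k-1}=1$. Hence $y_k=1$.
\end{proof}

We also need a standard likelihood estimate.

\begin{claim}\label{clm:density}
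Let $\rho$ be a distribution on a finite set, with all masses at least $\rho_0>0$. Consider a
random process that produces symbols $\xi_1,\dots,\xi_n$ from this set. Before each step, the
process may \emph{flag} that step. Suppose that at every unflagged step the new symbol has
distribution $\rho$, conditioned on the entire past. Then for all $\omega$ and $N\ge0$,
\[
\Pr[\xi=\omega\text{ and at most $N$ steps are flagged}]\le\rho_0^{-N}\rho^n(\omega).
\]
\end{claim}

\begin{proof}
Let $F_i$ be the number of flags among the first $i$ steps. The sequence
\[
\mathbf 1[\xi_1=\omega_1,\dots,\xi_i=\omega_i]\cdot
\frac{\rho_0^{F_i}}{\rho(\omega_1)\cdots\rho(\omega_i)}
\]
is a supermartingale that starts at $1$. Take its expectation at $i=n$.
\end{proof}

\subsection{The process}

\paragraph{Choosing the scale.}
Intervals, weights and windows for player $j$ are always taken with respect to $c_j$. Call
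player $j$ \emph{light} at scale $h$ if the interval of scale $h$ containing $c_j(x_j)$ has
weight less than $\theta$. No player is light at scale $2^B$.

If some player is light at some scale, let $h$ be the largest such scale. We call this the
\emph{light case}. Otherwise, let $h=1$. Let $I_j$ be the interval of scale $h$ containing
$c_j(x_j)$, and write $Z_j=Z_{I_j}$.

In the light case, the parent of each $I_j$ has weight at least $\theta$, so (G1) gives
$w(I_j)\ge\gamma\theta$. In the other case $w(I_j)\ge\theta$. So (G3) always gives
\begin{equation}\label{eq:start}
\Val(Z_j,x_j)\le1/\gamma\qquad\text{for every }j .
\end{equation}

\paragraph{Choosing the bits.}
We process the coordinates $i=1,\dots,n$ in order. Player $j$ uses the function $G$ of
Definition~\ref{def:game} for $Z_j$ and $x_j$. Her current string consists of the first $i-1$
bits of $Y_j$, and it determines whether she objects. We assign biases $b_j$ as follows.
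\begin{itemize}
\item If at least three players do not object, each of them gets bias $p$.
\item If exactly two players do not object, each of them gets bias $1/2$.
\item If exactly one player does not object, she gets bias $1$.
\item If all players object and $i\in\bigcup_jx_j$, one player with $i\in x_j$ gets bias $1$.
\end{itemize}
All other players get bias $0$. In these four cases $\sum_jb_j\ge1$, and we draw the $i$th bits
of the sets $Y_j$ and $U_d$ using Claim~\ref{clm:couple}.

In the only remaining case, all players object and $i\notin\bigcup_jx_j$. Then all biases are
$0$, and we set all the bits $y_j$ and $u_1,\dots,u_{k-2}$ to $0$. We call such a step
\emph{uncovered}.

\paragraph{Sprinkling.}
After the last step, choose the sets $X_j$ independently. The set $X_j$ is distributed as
$Y_j^\uparrow$ conditioned on $c_j(Y_j^\uparrow)\le\hat c_j(Y_j)$. By the definition of
$\hat c_j$, we condition on an event of probability at least $\tau$.

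\subsection{Objections are rare}

Let $V_j$, $Q_j$ and $P_j$ be the numbers of steps at which player $j$ has bias $0$, $1/2$ and
$1$, respectively. Then $N_j=V_j+Q_j+P_j$ is the number of steps at which her bias is not $p$.

\begin{claim}\label{clm:martingale}
For every player $j$, $\ \EE\big[Z_j(Y_j)\,\kappa^{V_j-1.5P_j-0.1Q_j}\big]\le1/\gamma$.
\end{claim}

\begin{proof}
Consider one step, with the notation of Definition~\ref{def:game}, and let $G\ge m$ be the
player's current value. Given the past, her expected next value is $(1-b_j)G_0+b_jG_1$.

If $b_j=0$, she objects, and this expectation is $G_0=m/\kappa\le G/\kappa$. If $b_j=p$, she
does not object, and the expectation is $m\le G$. If she objects and $b_j=1$, then $i\in x_j$,
so $G_1\le\lambda G$.

It remains to consider a player who does not object and has $b_j\in\{1/2,1\}$. Her expected
next value is $m+(b_j-p)(G_1-G_0)$. This is at most $m$ if $G_1\le G_0$. Otherwise
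$G_0\le m\le\kappa G_0$, and so
\[
G_1-G_0=\frac{m-G_0}p\le\frac{\kappa-1}p\,G_0\le0.0164\,m .
\]
The expectation is then at most $1.0002\,m\le\kappa^{0.1}G$ if $b_j=1/2$, and at most
$1.009\,m\le\lambda G$ if $b_j=1$.

Thus the current value times $\kappa^{V_j-1.5P_j-0.1Q_j}$, with the counts taken up to the
current step, is a supermartingale. By \eqref{eq:start}, it starts at a value of at most
$1/\gamma$.
\end{proof}

Let $\cE_1$ be the event that
\begin{equation}\label{eq:event}
Z_j(Y_j)\,\kappa^{V_j-1.5P_j-0.1Q_j}\le H_0\qquad\text{for every }j .
\end{equation}
By Markov's inequality and a union bound, $\Pr[\cE_1]\ge1-D\gamma\ge0.99$. Say that player $j$
\emph{improves} if $Z_j(Y_j)=z_-$. Put $H=H_1$ if some player improves, and $H=H_0$ otherwise.

\begin{claim}\label{clm:count}
On $\cE_1$, there are at most $6\log_\kappa H$ uncovered steps. Moreover, every player has
$N_j\le16\log_\kappa H$ and $Z_j(Y_j)\ne z_+$.
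\end{claim}

\begin{proof}
Write $\Lambda=\log_\kappa H$. By \eqref{eq:event} and the definition of $H$,
\begin{equation}\label{eq:budget}
V_j\le1.5P_j+0.1Q_j+\Lambda\qquad\text{for every }j .
\end{equation}
Let $P$ be the number of steps at which at most one player does not object. These include the
uncovered steps. Let $Q$ be the number of steps at which exactly two players do not object.

Consider only the players $0$, $1$ and $2$. At a step counted by $P$, at least two of them
have bias $0$, and at most one has bias $1$. At a step counted by $Q$, at least one has bias
$0$, and at most two have bias $1/2$. Summing \eqref{eq:budget} over these three players gives
\[
2P+Q\le V_0+V_1+V_2\le1.5P+0.2Q+3\Lambda .
\]
Hence $P+Q\le6\Lambda$.

For any player $j$, we have $P_j+Q_j\le P+Q\le6\Lambda$. So \eqref{eq:budget} gives
$V_j\le10\Lambda$, and therefore $N_j\le16\Lambda$. Finally, \eqref{eq:event} gives
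$Z_j(Y_j)\le H_0\kappa^{9\Lambda}\le H_1^{10}<z_+$.
\end{proof}

The next claim is the reason for our choice of scale. If nobody improves, there are very few
objections, and so a light player is unlikely to land in her narrow window.

\begin{claim}\label{clm:improve}
In the light case, the probability that $\cE_1$ holds and no player improves is at most
$\gamma$.
\end{claim}

\begin{proof}
Fix a player $j$ who is light at scale $h$. By (G2), $\mu_p(\cW_{I_j})\le\gamma^{-2}\theta$.
Suppose that $\cE_1$ holds and no player improves. By Claim~\ref{clm:count},
$Y_j\in\cW_{I_j}$ and $N_j\le16\log_\kappa H_0$. Apply Claim~\ref{clm:density} to the bits of
$Y_j$, flagging the steps with $b_j\ne p$. The probability of this event is at most
\[
p^{-16\log_\kappa H_0}\cdot\gamma^{-2}\theta=\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:resample}]
Lemma~\ref{lem:good} bounds the fraction of sets that are not good. In the light case, let
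$\cE$ be the event that $\cE_1$ holds and some player improves. Otherwise, let $\cE=\cE_1$.
Then $\Pr[\cE]\ge0.99-\gamma\ge1/2$. Note that $\cE$ is determined before the sprinkling. Put
$N=16\log_\kappa H_1=O(\log(1/\gamma))$. On $\cE$, we have $N_j\le N$ for every $j$.

(a) Let $t_j$ be the largest element of $I_j$, so that $t_j\le c_j(x_j)+h-1$. On $\cE$, no
player has penalty $z_+$. Hence $c_j(X_j)\le\hat c_j(Y_j)\le t_j$ for every $j$. If $h=1$, this
proves (a). Otherwise we are in the light case, and some player has
$\hat c_j(Y_j)\le t_j-Dh$. Since $k+1\le D$,
\[
\sum_jc_j(X_j)\le\sum_jc_j(x_j)+(k+1)(h-1)-Dh\le\sum_jc_j(x_j).
\]

(b) We have $X_j\supseteq Y_j$. By Claim~\ref{clm:couple}, an element lies outside
$\bigcup_jY_j$ only if its step is uncovered. Such an element lies outside $\bigcup_jx_j$. By
Claim~\ref{clm:count}, there are at most $N$ of them on $\cE$.

(c) By Claim~\ref{clm:density}, $\Pr[\cE\text{ and }Y_j=y]\le p^{-N}\mu_p(y)$ for every $y$.
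Unconditioned sprinkling turns $\mu_p$ into $\mu$, and our conditioning multiplies
probabilities by at most $1/\tau$. Hence
$\Pr[\cE\text{ and }X_j=S]\le p^{-N}\tau^{-1}2^{-n}$.

(d) If $\bigcup_jx_j=[n]$, there are no uncovered steps, so the $d$th pattern is never $000$.
Flag a step if some player $j$ with $|j-d|\le2$ has $b_j\ne p$. On $\cE$, at most $5N$ steps
are flagged. At every other step, the $d$th pattern has distribution $\pi_d$. By
Claim~\ref{clm:density}, the probability that $\cE$ holds and the sequence of $d$th patterns
equals $\omega'$ is at most $12^{5N}\pi_d^n(\omega')$.

The triple $(\ol{U_{d-1}},X_d,U_d)$ is obtained from this sequence by sprinkling the player
positions. Unconditioned sprinkling turns $\pi_d^n$ into $\pi^n$. There are at most three
player positions, so the conditioning multiplies probabilities by at most $\tau^{-3}$. Hence
\[
\Pr\big[\cE\text{ and }(\ol{U_{d-1}},X_d,U_d)=\omega\big]\le12^{5N}\tau^{-3}\pi^n(\omega).
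\]

Since $N=O(\log(1/\gamma))$ and $\tau=\gamma^{O(1)}$, parts (b), (c) and (d) hold for a
sufficiently large absolute constant $C$.
\end{proof}

\section{From monotonicity to subadditivity}\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
Given $f:\{0,1\}^n\to\{0,\dots,r\}$, let $g=f+r$. If $f$ is monotone, then $g$ is subadditive.
If $f$ is $\eps$-far from monotone, then $g$ is $\eps$-far from subadditive.
\end{lemma}

\begin{proof}
All values of $g$ lie in $[r,2r]$, so $g(S\cup T)\le g(S)+g(T)$ always holds. This gives the
first statement. For the second, $g$ is as far from monotone as $f$ is, and our subadditive
functions are monotone by definition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Here $B=O(\log n)$, so Theorem~\ref{thm:main} gives a tester with $O(n)$ queries. For the
lower bound, apply Lemma~\ref{lem:reduction} with $r=\lfloor R/2\rfloor$. A query to $g$ costs
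one query to $f$, and testing monotonicity of $f$ requires $\Omega(\min\{n,r^2\})=\Omega(n)$
queries~\cite{BBM12}.
\end{proof}

\section{Future work}\label{sec:future}

Submodularity is defined by local inequalities and is hard to test. Subadditivity is defined by
inequalities between distant points and is easy to test. Our proof suggests that what matters
is whether the relation between the points leaves room to resample them. It would be good to
make this precise. We end with some specific questions.

\medskip
1. \emph{Arbitrary real values:} Does the violated-cover tester succeed with $\poly(n/\eps)$
queries on all real-valued functions? The dependence on $B$ enters our proof only through the
union bound over scales in Lemma~\ref{lem:good}.

\medskip
2. \emph{XOS functions:} This class lies between monotone submodular and subadditive functions.
It is defined by fractional covers, which can be arbitrarily tight. Can it be tested with
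polynomially many queries? Can one at least distinguish XOS functions from those far from
every function that is XOS up to a factor $1+\eta$?

\medskip
3. \emph{The exponent:} What is the best constant $C_1$ in Theorem~\ref{thm:removal}?

\medskip
4. \emph{Other relations:} Which coordinate-wise relations on tuples of sets have removal
lemmas with polynomial bounds that are independent of $n$?

\end{document}
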